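\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\RR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Leb}{\mathop{\rm Leb}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

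\begin{document}
\title{Global convergence of gradient descent for quantum control with a nearly minimal number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} Pulse sequences and variational quantum circuits are products of $p$ exponentials of a few fixed Hamiltonians in $\C^d$. Numerical work has led to the conjecture that gradient descent from a random point finds a global optimum as soon as $p$ reaches the dimension of the set of targets. We prove this for every controllable system, up to a factor determined by its mixing time. For a standard circuit on a chain of qubits, and for two random Hamiltonians, the factor is a power of $\log d$. Thus $d^{2+o(1)}$ parameters suffice to synthesise any gate, with the squared Riemannian distance as the loss, and $d^{1+o(1)}$ suffice to prepare any state. If noise is added to the iteration, $d^{1+o(1)}$ parameters also suffice to find the ground energy of any normalised Hamiltonian to a fixed accuracy.}

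\tableofcontents

\section{Introduction}

Let $H_1,\dots,H_m$ be non-zero traceless Hermitian matrices of size $d\ge2$ with $\|H_j\|\le1$, and put $H_{k+m}=H_k$. Switching them on in turn in the Schr\"odinger equation, for signed times $\theta_1,\dots,\theta_p$, gives the propagator
\begin{equation}\label{E:U}
U(\theta)=e^{-i\theta_pH_p}\cdots e^{-i\theta_1H_1}\in SU(d),\qquad\theta\in\R^p.
\end{equation}
The parameters are tuned by the gradient descent
\begin{equation}\label{E:GD}
\theta^{t+1}=\theta^t-h\nabla L(\theta^t),\qquad t\ge0,
\end{equation}
from a random point $\theta^0$. The loss $L$ is one of the functions
\begin{align}
L_W(\theta)&=d^{-1}\dist(U(\theta),W)^2,\label{E:LW}\\
L_O(\theta)&=\psi^*U(\theta)^*OU(\theta)\psi.\label{E:LO}
\end{align}
Here $W\in SU(d)$ is a target gate, $\psi\in\C^d$ is a unit vector, and $0\le O\le I$ is a Hermitian matrix. The choice $O=I-\phi\phi^*$, with $|\phi|=1$, is the problem of preparing the state $\phi$.

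If $p<d^2-1$, almost every gate lies outside the range of (\ref{E:U}). If $p<2d-2$, almost every state is out of reach, even up to a phase. Simulations suggest that this count is the only obstacle: once $p$ is of the order of the dimension, (\ref{E:GD}) finds a global minimum, although the loss is far from convex. This is known as the overparametrisation transition. Our purpose is to prove it, up to logarithmic factors for rapidly mixing systems.

The question goes back to Rabitz, Hsieh and Rosenthal \cite{RHR}, who explained the success of local search by assuming that the differential of the end-point map is onto. Pechen and Tannor \cite{PT} and de Fouquieres and Schirmer \cite{FS} showed that singular controls can produce second-order traps and true traps; see also \cite{RRW} and the criticism in \cite{Zh}. For (\ref{E:U}), the differential at $\theta=0$ has rank at most $m$, whatever the value of $p$. Kiani, Lloyd and Maity \cite{KLM} found the transition at $p\approx d^2$ numerically for two random Hamiltonians, and Wiersema et al.\ \cite{Wi} observed a similar one for spin chains. Larocca et al.\ \cite{La} bounded the rank of the differential by the dimension of the Lie algebra and related the transition to the saturation of this rank. Anschuetz \cite{An} located a transition in the distribution of critical points for a random field model. These works do not prove that (\ref{E:GD}) converges. Wiedmann et al.\ \cite{WB} prove convergence under the hypothesis that the differential is onto everywhere. The result closest to ours is due to You, Chakrabarti and Wu \cite{YCW}. They replace (\ref{E:U}) by a model in which the tunable gates are separated by independent Haar distributed unitaries. For this model they show that the gradient flow of $L_O$ finds the ground state, if $p$ exceeds a polynomial in $d$ and in a spectral ratio of $O$.

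We treat the product (\ref{E:U}) itself, with no hypothesis on its differential, and we obtain the powers of $d$ given by the dimension count. To our knowledge, these powers were not known to be sufficient even for the model of \cite{YCW}.

The starting point is Nersesyan's work \cite{N} on the randomly forced Schr\"odinger equation in finite dimension. There the solution is viewed as a Markov chain on a compact manifold. Exponential mixing is derived from controllability, by combining the surjectivity of the linearised problem with a theorem from \cite{AKSS} on images of the law of the noise. The partial products of $U(\theta^0)$ form a chain of the same kind, and we use quantitative versions of the same ingredients. First, controllability gives exponential mixing, which we need only for moments of order four. Together with the Markov property, it shows that the linearisation is well controllable outside a set of parameters of exponentially small measure. Second, we estimate the image of the law of the noise under the gradient map: one step of (\ref{E:GD}) compresses volume by a factor at most $e$. The number of steps needed to approach the optimum is nearly linear in the dimension, and this is too few for the iterates to find the exceptional set. The principle that a flow with bounded compression avoids small sets is classical; see, e.g., \cite{Ai}. For general $O$, we show instead that the linearisation stays controllable on a whole ball, in the spirit of lazy training \cite{COB}, and we use a theorem from \cite{Jin} to pass the saddle points.

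As an application, we show that a standard circuit on $n$ qubits learns any gate with $Cn^34^n$ parameters and any state with $Cn^32^n$ parameters. For two random Hamiltonians, $Cd^2\log^2d$ pulses suffice for any gate. We do not remove the logarithms. For gates we treat the loss (\ref{E:LW}) and not the squared Hilbert--Schmidt distance used in \cite{KLM}; the two agree to leading order near the target, but the latter has saddle points. For general $O$, our iteration includes noise.

\medskip
\noindent\textbf{Notation}

\medskip\noindent
$\|\cdot\|$ is the operator norm, and $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm.\\
$\su(d)$ has the scalar product $\lag X,Y\rag=\tr X^*Y$, and $\dist$ is the corresponding Riemannian distance on $SU(d)$.\\
An interval is a set $J\subset\{1,\dots,p\}$ of consecutive integers, and $|J|$ is its size.\\
$\Leb$ is the Lebesgue measure on $\R^p$.\\
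$a=\min_jd^{-1}\tr H_j^2$. The letters $C,c$ denote positive constants that depend only on a lower bound for $a$ and may change from line to line.\\
$U_k$ is the product of the first $k$ factors of (\ref{E:U}), counted from the right, and $X_k=-iU_{k-1}^*H_kU_{k-1}$. Thus $\|X_k\|\le1$, $|X_k|\le\sqrt d$, $\partial_kU=UX_k$, and
\begin{equation}\label{E:shift}
U(\theta+z)=U(\theta)e^{z_pX_p(\theta)}\cdots e^{z_1X_1(\theta)},\qquad z\in\C^p.
\end{equation}

\section{Main results}

\subsection{Synthesis of gates and states}

We make two assumptions.

\begin{condition}\label{C:1}
The matrices $iH_1,\dots,iH_m$ generate the Lie algebra $\su(d)$.
\end{condition}

\begin{condition}\label{C:2}
The coordinates of $\theta^0$ are independent standard Gaussian random variables.
\end{condition}

Let $\RR$ be the fourth tensor power of the action of $U(d)$ by conjugation on the complex $d\times d$ matrices. Let $\Pi$ be its average over the Haar measure of $SU(d)$, that is, the orthogonal projection onto the invariant vectors. Write $\RR(e^{-ixH_j})=e^{-ixG_j}$ with $G_j$ Hermitian, and put
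$$
T_j=\E\,\RR(e^{-i\theta^0_jH_j})=e^{-G_j^2/2},\qquad T=T_m\cdots T_1,\qquad\gamma=1-\|T-\Pi\|.
$$
Each $T_j$ is a positive contraction which is the identity on the range of $\Pi$. If $|Tv|=|v|$, then $G_jv=0$ for all $j$, and $v=\Pi v$ by Condition \ref{C:1}. Hence $\gamma>0$. This is the only use we make of Condition \ref{C:1}. Define the mixing length $M$ by
$$
\tau=\lceil\gamma^{-1}\log(2d^4/a)\rceil,\qquad M=m(\tau+1).
$$

\begin{theorem}\label{T:main}
Let Conditions \ref{C:1} and \ref{C:2} hold, and let $h=1/(30p)$.
\begin{itemize}
\item[(i)] Let $p\ge CMd^2\log(Md)$, and let $L=L_W$ with any $W\in SU(d)$. With probability at least $1-e^{-cp/M}$, the sequence (\ref{E:GD}) converges and
$$
L(\theta^t)\le40\,e^{-ct/d^2},\qquad t\ge0.
$$
\item[(ii)] Let $p\ge CMd\log(Md)$, and let $L=1-|\phi^*U\psi|^2$ with any unit vectors $\phi,\psi$. With probability at least $1-3/p$, the sequence (\ref{E:GD}) converges and
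$$
L(\theta^t)\le p^4e^{-ct/d},\qquad t\ge0.
$$
\end{itemize}
\end{theorem}

The function $L_W$ is not smooth, but the proof shows that almost surely it is differentiable at all the iterates. Note also that (i) implies exact controllability: the map $U:\R^p\to SU(d)$ is onto.

\subsection{Proof of Theorem \ref{T:main}}

We treat both assertions together. In the \emph{gate case}, $D=d^2$ and $\cS$ is the unit sphere of $\su(d)$. In the \emph{state case}, $D=d$ and $\cS$ consists of the matrices of rank two in this sphere. The controllability of the linearised problem on an interval $J$ is measured by
$$
\sigma_J(\theta)=\inf_{\la\in\cS}\Big(\sum_{k\in J}\lag\la,X_k(\theta)\rag^2\Big)^{1/2}.
$$
We write $\sigma$ when $J=\{1,\dots,p\}$. Put $\Phi(\theta)=\theta-h\nabla L(\theta)$ where $L$ is differentiable, and $\Phi(\theta)=\theta$ elsewhere. The next two lemmas are stated under the hypotheses of the theorem and are established in Section \ref{S:lem}.

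\begin{lemma}\label{L:init}
There is a constant $c_0\in(0,1)$ such that, with $\kappa=c_0p/d$, we have $\kappa\ge16$ and:
\begin{itemize}
\item[(i)] $\pP\{\sigma(\theta^0)^2<\kappa\}\le e^{-c_0p/M}$.
\item[(ii)] In the state case, $\pP\{|\phi^*U(\theta^0)\psi|<p^{-2},\ \sigma(\theta^0)^2\ge\kappa\}\le2/p$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:map}
The loss satisfies $0\le L\le40$ and is differentiable almost everywhere. Moreover:
\begin{itemize}
\item[(i)] At each point of differentiability,
\begin{gather}
L(\Phi(\theta))\le L(\theta)-\tfrac h2|\nabla L(\theta)|^2,\label{E:desc}\\
|\nabla L|^2\ge\begin{cases}4\sigma^2L/d&\text{in the gate case},\\2\sigma^2L(1-L)&\text{in the state case}.\end{cases}\label{E:PL}
\end{gather}
\item[(ii)] For any Borel function $u\ge0$ on $\R^p$,
$$
\int u(\Phi(\theta))\,\dd\theta\le e\int u(\theta)\,\dd\theta.
$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
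\textbf{Step 1.} By Lemma \ref{L:map}(ii), the law of each $\theta^t$ is absolutely continuous. So $L$ is almost surely differentiable at every iterate. Put $R=L$ in the gate case and $R=L/(1-L)$ in the state case. We claim that there is $c_1>0$ such that
\begin{equation}\label{E:contr}
R(\theta^{t+1})\le e^{-c_1/D}R(\theta^t)\quad\text{whenever}\quad\sigma(\theta^t)^2\ge\kappa/4.
\end{equation}
Let $\mu=h\kappa/4=c_0/(120d)$. In the gate case, (\ref{E:desc}) and (\ref{E:PL}) multiply $L$ by at most $1-2\mu/d$. In the state case, they decrease $L$ by at least $\mu L(1-L)$, so that $R$ is multiplied by at most
$$
\frac{1-\mu(1-L)}{1+\mu L}\le e^{-\mu/2}.
$$
This proves (\ref{E:contr}).

Set $t_0=\lceil14c_1^{-1}D\log p\rceil$. The function $p/\log p$ is increasing for $p\ge3$. Hence, by enlarging the constant in the theorem, we can make $p/(MD\log p)$ as large as we wish. In particular, we assume that $12t_0\le c_0p/M$.

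\vspace{6pt}\textbf{Step 2.} We show that the first $t_0$ iterates are unlikely to visit the set $B=\{\sigma^2<\kappa\}$. By (\ref{E:desc}) and the Cauchy--Schwarz inequality,
$$
|\theta^t-\theta^0|^2\le t\sum_{s<t}h^2|\nabla L(\theta^s)|^2\le80\,th\le3t_0/p,\qquad t\le t_0.
$$
Let $\rho$ be the standard Gaussian density on $\R^p$. If $|\theta^0|\le2\sqrt p$, then
$$
\rho(\theta^0)\le\exp\Big(2\sqrt{3t_0}+\frac{3t_0}{2p}\Big)\rho(\theta^t)\le e^{4t_0}\rho(\theta^t).
$$
Apply Lemma \ref{L:map}(ii) $t$ times, starting from $u=\rho\,\mathbf 1_B$. We get
\begin{align*}
\pP\{\theta^t\in B,\ |\theta^0|\le2\sqrt p\}&\le e^{4t_0}\int u(\Phi^t(\theta))\,\dd\theta\\
&\le e^{5t_0}\pP\{\theta^0\in B\}\le e^{5t_0-c_0p/M}.
\end{align*}
Since $\pP\{|\theta^0|>2\sqrt p\}\le e^{-p/2}$, summation over $t$ gives
\begin{equation}\label{E:avoid}
\pP\{\theta^t\in B\text{ for some }t\le t_0\}\le e^{-c_0p/(2M)}+e^{-p/2}\le e^{-cp/M}.
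\end{equation}

\vspace{6pt}\textbf{Step 3.} Suppose that $\theta^t\notin B$ for $t\le t_0$ and that $R(\theta^0)\le p^4$. The second property always holds in the gate case. By (\ref{E:avoid}) and Lemma \ref{L:init}(ii), the two properties hold with the probability stated in the theorem. They imply $R(\theta^{t_0})\le p^{-10}$, by (\ref{E:contr}).

Let us prove by induction that $\sigma(\theta^t)^2\ge\kappa/4$ for all $t>t_0$. If this holds at all earlier times, then (\ref{E:desc}) and (\ref{E:contr}) give
\begin{equation}\label{E:len}
\sum_{s=t_0}^{t-1}|\theta^{s+1}-\theta^s|\le\sum_{s=t_0}^{t-1}\sqrt{2hL(\theta^s)}\le CDp^{-5}\le p^{-4}.
\end{equation}
We have $\partial_jX_k=[X_k,X_j]$ for $j<k$, and $\partial_jX_k=0$ otherwise. So $|\partial_jX_k|\le2\sqrt d$, and $\sigma$ is Lipschitz with constant $2p\sqrt d\le2p^{3/2}$. Therefore
$$
\sigma(\theta^t)\ge\sqrt\kappa-2p^{-5/2}\ge\sqrt\kappa/2,
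$$
which closes the induction. Now (\ref{E:contr}) holds for all $t$ and gives the bounds on $L\le R$. The sequence converges by (\ref{E:len}).
\end{proof}

\subsection{Ground states of arbitrary Hamiltonians}

For a general matrix $O$, the excited states are saddle points of the energy. We therefore use the iteration
\begin{equation}\label{E:PGD}
\theta^{t+1}=\theta^t-h\nabla L_O(\theta^t)+s\xi^t,
\end{equation}
where the $\xi^t$ are standard Gaussian vectors, independent of each other and of $\theta^0$. Let $E_0$ be the least eigenvalue of $O$.

\begin{theorem}\label{T:ground}
Let Conditions \ref{C:1} and \ref{C:2} hold, let $\e\in(0,1/2)$, and let $p\ge d\,(M/\e)^C$. There are $h,s>0$, independent of $O$ and $\psi$, such that with probability at least $1-3/p$ the sequence (\ref{E:PGD}) satisfies
$$
L_O(\theta^t)\le E_0+\e\quad\text{for some}\quad t\le(\e^{-1}M\log p)^C.
$$
\end{theorem}

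No spectral gap of $O$ is required. Before the proof, we record the meaning of $\sigma$ in the state case. Let $\chi(\theta)=U(\theta)\psi$. If $x\perp\psi$ and $Z\in\su(d)$, then $\Re(x^*Z\psi)=\lag\la,Z\rag$ for $\la=(x\psi^*-\psi x^*)/2$. This matrix belongs to $\su(d)$, has rank at most two, and $|\la|^2=|x|^2/2$. Taking $x=U^*w$, we find
\begin{equation}\label{E:hor}
\sum_{k=1}^p\big(\Re(w^*\partial_k\chi)\big)^2\ge\tfrac12\sigma^2|w|^2\qquad\text{for all }w\perp\chi.
\end{equation}
The vector $w=(O-L_O)\chi$ is orthogonal to $\chi$, and $\partial_kL_O=2\Re(w^*\partial_k\chi)$. Hence
\begin{equation}\label{E:var}
|\nabla L_O|^2\ge2\sigma^2|(O-L_O)\chi|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:ground}]
\textbf{Step 1.} As $M\ge4$ and $\log p\le M+\log(p/d)$, the hypothesis implies $p\ge d(\e^{-1}M\log p)^{C'}$, where $C'$ is as large as we wish if $C$ is large. Let $K$ and $\La$ be the numbers in Theorem \ref{T:ball} below, and fix $\theta^0$ for which its conclusion holds. In the variable $y=\sqrt K(\theta-\theta^0)$, the first three derivatives of $\chi$ are bounded by $\La$ on the ball of radius $r_0=\sqrt K/\La$.

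Multiply $L_O$ by a radial cut-off equal to $1$ for $|y|\le r_0-1$ and to $0$ for $|y|\ge r_0$. We obtain a function $F:\R^p\to[0,1]$ of $y$ whose first three derivatives are bounded by $\La_1=C\La^2$. Apply Theorem \ref{T:Jin} to $F$ with $\eta=c\e^2/\La_1$. The number $b$ in that theorem is at most $(\e^{-1}M\log p)^C$, with an exponent independent of $C'$. So we can assume that $b\le p$ and $b^2(\La_1+2b)<r_0-1$.

With probability at least $1-pe^{-p/2}\ge1-1/p$, the noise vectors used in the first $b$ steps have norm at most $2\sqrt p$. Then the iterates up to time $b$ satisfy $|y^t|\le b^2(\La_1+2b)$ and do not meet the cut-off. In the variable $\theta$, they obey (\ref{E:PGD}) with suitable $h$ and $s$. Thus, with total probability at least $1-3/p$, one of them satisfies
\begin{equation}\label{E:sosp}
|\nabla F|\le\eta,\qquad D^2F\ge-\sqrt{\La_1\eta}\,I.
\end{equation}

\vspace{6pt}\textbf{Step 2.} Let $E$ be the value of $L_O$ at this point, and suppose that $E>E_0+\e$. Since $\sigma^2\ge K$, inequalities (\ref{E:var}) and (\ref{E:sosp}) give $|(O-E)\chi|\le\eta$.

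Let $\phi_0$ be a unit ground state. By (\ref{E:hor}), the derivative of $\chi$ in $y$, followed by the projection onto $\chi^\perp$, has a right inverse of norm at most $\sqrt2$. So there is $v\in\R^p$ with $|v|\le\sqrt2$ along which the derivative of $\chi$ is $\chi'=\phi_0+\alpha\chi$, for some $\alpha\in\C$. Here $|\alpha|\le1+\sqrt2\La$, and the second derivative along $v$ satisfies $|\chi''|\le2\La$. Differentiating the identity $F-E=\chi^*(O-E)\chi$ twice, we obtain
$$
D^2F(v,v)=2\chi'^*(O-E)\chi'+2\Re\big(\chi''^*(O-E)\chi\big)\le-2\e+C\La\eta.
$$
By (\ref{E:sosp}), the left-hand side is at least $-2\sqrt{\La_1\eta}$. This is a contradiction if the constant in the definition of $\eta$ is small.
\end{proof}

\section{Controllability results}\label{S:con}

In this section we estimate the linearisation $v\mapsto\sum_kv_kX_k$ of (\ref{E:U}). Unless another point is named, $X_k$ is evaluated at $\theta^0$. Let $\FF_j$ be the $\sigma$-algebra generated by $\theta^0_1,\dots,\theta^0_j$.

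\begin{theorem}\label{T:low}
In both cases, for any interval $J$ with $|J|\ge CMD\log d$,
$$
\pP\{\sigma_J(\theta^0)^2<c|J|/d\}\le e^{-c|J|/M}.
$$
\end{theorem}

The proof is a form of the small-ball method for dependent variables; compare \cite{SM}. Mixing enters through the following lemma.

\begin{lemma}\label{L:mom}
Let $k>j+M$, and let $\la$ be an $\FF_j$-measurable unit vector in $\su(d)$. Then
$$
\frac a{2d}\le\E\big(\lag\la,X_k\rag^2\,\big|\,\FF_j\big)\le\frac2d,\qquad\E\big(\lag\la,X_k\rag^4\,\big|\,\FF_j\big)\le\frac{45}{d^2}.
$$
\end{lemma}

\begin{proof}
Write $U_{k-1}=VU_j$, where $V$ is independent of $\FF_j$. With $\la'=U_j\la U_j^*$ and $A=-iH_k$, we have $\lag\la,X_k\rag=Y(V)$, where $Y(V)=\lag V\la'V^*,A\rag$.

Suppose first that $V$ is Haar distributed. The adjoint representation is irreducible, so
$$
\E Y^2=\frac{|A|^2}{d^2-1}\in\Big[\frac ad,\frac4{3d}\Big].
$$
The gradient of $Y$ has norm $|[V\la'V^*,A]|\le2$. The Ricci curvature of $SU(d)$ equals $d/2$, so the Poincar\'e inequality holds with constant $2/d$. Applied to $Y^2$, it gives
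$$
\E Y^4\le(\E Y^2)^2+\frac{32}d\,\E Y^2\le\frac{44.5}{d^2}.
$$

The actual matrix $V$ is a product of at least $M$ consecutive factors of (\ref{E:U}), among which there are $\tau$ complete periods. Hence
$$
\|\E\,\RR(V)-\Pi\|\le(1-\gamma)^\tau\le a/(2d^4).
$$
Now $Y^4$ is the matrix coefficient of $\RR$ at the vectors $\la'^{\otimes4}$ and $A^{\otimes4}$. To obtain $Y^2$, replace two factors of each vector by $I/\sqrt d$. Since $|A|^2\le d$, the second and fourth moments differ from their Haar values by at most $a/(2d^3)$ and $a/(2d^2)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
\textbf{Step 1.} Fix $\la\in\cS$. The interval $J$ contains $n\ge|J|/(4M)$ disjoint blocks $\{j+1,\dots,j+2M\}$. For each block, let
$$
S=\frac1M\sum_{k=j+M+1}^{j+2M}\lag\la,X_k\rag^2.
$$
This variable is $\FF_{j+2M}$-measurable. Lemma \ref{L:mom} gives $\E(S|\FF_j)\ge a/(2d)$ and $\E(S^2|\FF_j)\le45/d^2$. By the Paley--Zygmund inequality,
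$$
\pP\{S\ge a/(4d)\,|\,\FF_j\}\ge q:=a^2/720.
$$
The number of blocks with $S\ge a/(4d)$ therefore dominates a binomial variable with parameters $n$ and $q$. It is at least $qn/2$, except with probability $e^{-qn/8}$. Setting $c_2=qa/128$, we conclude that
\begin{equation}\label{E:fixed}
\pP\Big\{\sum_{k\in J}\lag\la,X_k\rag^2<4c_2|J|/d\Big\}\le e^{-q|J|/(32M)}.
\end{equation}

\vspace{6pt}\textbf{Step 2.} The square root of the sum in (\ref{E:fixed}) is Lipschitz in $\la$ with constant $\sqrt{|J|d}$. If the sum is at least $4c_2|J|/d$ on a $(\sqrt{c_2}/d)$-net of $\cS$, then $\sigma_J^2\ge c_2|J|/d$. There is such a net with at most $e^{CD\log d}$ points. In the gate case, this is the usual bound for a sphere. In the state case, it follows by writing the elements of $\cS$ as $i(xx^*-yy^*)/\sqrt2$ with orthonormal $x,y\in\C^d$. A union bound over the net finishes the proof.
\end{proof}

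The rest of the section is needed only for Theorem \ref{T:ground}.

\begin{theorem}\label{T:ball}
In the state case, let $p\ge CMd\log p$ and $p\ge2$. There are non-random numbers $K\ge cp/(Md\log p)$ and $1\le\La\le(M\log p)^C$ such that, with probability at least $1-1/p$, every $\theta$ with $|\theta-\theta^0|\le1/\La$ satisfies
$$
\sigma(\theta)^2\ge K,\qquad\|D^jU(\theta)\|\le\La K^{j/2},\quad j=1,2,3.
$$
\end{theorem}

Here derivatives are measured as multilinear maps from Euclidean space to matrices with the operator norm. We need two lemmas on the quantity
$$
N_J(\theta)=\sup\Big\{\Big\|\sum_{k\in J}v_kX_k(\theta)\Big\|:\ v\in\R^J,\ |v|\le1\Big\}.
$$
The first uses the multiplicative weights argument by which quantum states are learnt online \cite{Aa}.

\begin{lemma}\label{L:up}
If $p>\max(M,d)$, then for any interval $J$, with probability at least $1-p^{-2}$,
$$
N_J(\theta^0)^2\le C\big(|J|/d+M\log^2p\big)\log p.
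$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} The matrices $iX_k$ are Hermitian. Therefore $N_J^2$ is the supremum of $\sum_{k\in J}(\tr i\omega X_k)^2$ over all density matrices $\omega$. Split $J$ into residue classes modulo $M+1$. Let $k_0<\dots<k_n$ be one class, and put $B_l=iX_{k_l}$. Fix $s=2^{-r}$ with $1\le r\le\lceil\frac12\log_2d\rceil$.

Call a sequence $\epsilon\in\{-1,0,1\}^n$ sparse if it has at most $8s^{-2}\log d$ non-zero entries. Define
$$
S_l=\frac s2\sum_{1\le j<l}\epsilon_jB_j,\qquad\omega_l=\frac{e^{S_l}}{\tr e^{S_l}},\qquad Q(\epsilon)=\#\{l\ge1:|\tr\omega_lB_l|>s/2\}.
$$
For fixed $\epsilon$, the matrix $\omega_l$ is $\FF_{k_{l-1}}$-measurable, and its traceless part has norm at most $1$. By Lemma \ref{L:mom}, the conditional probability that $l$ is counted in $Q(\epsilon)$ is at most $8/(ds^2)$. Hence $\E e^{Q(\epsilon)}\le e^{16n/(ds^2)}$. There are at most $(2n+1)^{8s^{-2}\log d}$ sparse sequences. So, with probability at least $1-p^{-4}$,
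\begin{equation}\label{E:Q}
Q(\epsilon)\le Cs^{-2}(n/d+\log^2p)\quad\text{for all sparse }\epsilon.
\end{equation}

\vspace{6pt}\textbf{Step 2.} Given any $\omega$, choose $\epsilon$ recursively. Let $\epsilon_l$ be the sign of $\tr(\omega-\omega_l)B_l$ if this number exceeds $s/2$ in modulus, and let $\epsilon_l=0$ otherwise. The quantity $\log\tr e^{S_l}-\tr\omega S_l$ is non-negative and equals $\log d$ for $l=1$. The Golden--Thompson inequality and Hoeffding's lemma give
$$
\log\tr e^{S_l+xB_l}\le\log\tr e^{S_l}+x\tr\omega_lB_l+x^2/2,\qquad x\in\R.
$$
So the quantity drops by at least $s^2/8$ whenever $\epsilon_l\ne0$, and $\epsilon$ is sparse.

If $|\tr\omega B_l|>s$, then either $\epsilon_l\ne0$ or $l$ is counted in $Q(\epsilon)$. By (\ref{E:Q}), there are at most $Cs^{-2}(n/d+\log^2p)$ such $l\ge1$. For $|x|\le1$ we have $x^2\le1/d+\sum_s4s^2\mathbf 1_{\{|x|>s\}}$. Hence the class, including its first element, contributes at most $C(n/d+\log^2p)\log p$. It remains to add up the classes and to note that there are at most $p^2$ pairs formed by a class and a value of $s$.
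\end{proof}

Let $P_J(z)$, $z\in\C^J$, be the product of the matrices $e^{z_kX_k(\theta)}$, $k\in J$, ordered as in (\ref{E:shift}). Put $\ell=2\lceil\log_2p\rceil+1$.

\begin{lemma}\label{L:hol}
For any $\theta\in\R^p$, if $2\ell N_J(\theta)|z|\le1$, then $\|P_J(z)\|\le3$.
\end{lemma}

\begin{proof}
We use the dyadic splitting of Rademacher and Menshov. Let $N=2N_J(\theta)$. For an interval $A\subset J$, the sum $Z_A=\sum_{k\in A}z_kX_k$ satisfies $\|Z_A\|\le N|z_A|$. We claim that, for $r\le\lceil\log_2p\rceil$,
\begin{equation}\label{E:dy}
\|P_A-I-Z_A\|\le(2r+1)N^2|z_A|^2\quad\text{if }|A|\le2^r.
\end{equation}
As $\ell N|z|\le1$, this implies $\|P_A-I\|\le2N|z_A|$, and hence the lemma.

For $r=0$, (\ref{E:dy}) follows from the exponential series. Otherwise, cut $A$ into consecutive intervals $A',A''$ of size at most $2^{r-1}$. Then
$$
P_A-I-Z_A=(P_{A'}-I-Z_{A'})+(P_{A''}-I-Z_{A''})+(P_{A''}-I)(P_{A'}-I).
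$$
By induction, the last term has norm at most $4N^2|z_{A'}||z_{A''}|\le2N^2|z_A|^2$, and (\ref{E:dy}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ball}]
\textbf{Step 1.} Let $w=\lceil CMd\log p\rceil$ and $K=\lfloor p/w\rfloor$. Divide $\{1,\dots,p\}$ into $K$ intervals of sizes between $w$ and $2w$. By Theorem \ref{T:low} and Lemma \ref{L:up}, with probability at least $1-2Kp^{-2}\ge1-1/p$ each of them satisfies
$$
\sigma_J(\theta^0)\ge2,\qquad N_J(\theta^0)\le N_0:=(CM\log^3p)^{1/2}.
$$

\vspace{6pt}\textbf{Step 2.} Let $r=1/(2\ell N_0)$, and form $P_J$ at $\theta^0$. Lemma \ref{L:hol} and the Cauchy estimates give $\|DP_J\|\le C/r$ and $\|D^2P_J\|\le C/r^2$ for $|z|\le r/2$. For real $v$ with $|v|\le r/2$, the matrix $P_J(v_J)$ is unitary. So the linear map $\Gamma_v=P_J(v_J)^*DP_J(v_J)$ satisfies
$$
\|\Gamma_v\|\le C/r,\qquad\|\Gamma_v-\Gamma_0\|\le C|v|/r^2.
$$
By (\ref{E:shift}), the map $u\mapsto\sum_{k\in J}u_kX_k(\theta^0+v)$ is $\Gamma_v$ followed by conjugation with a unitary matrix. The set $\cS$ is invariant under conjugation, and $|\lag\la,Z\rag|\le\sqrt2\|Z\|$ for $\la\in\cS$. Therefore
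$$
\sigma_J(\theta)\ge1,\qquad N_J(\theta)\le C/r\qquad\text{for }|\theta-\theta^0|\le cr^2.
$$
Summing over the intervals, we get $\sigma(\theta)^2\ge K$ and $N_{\{1,\dots,p\}}(\theta)\le C\sqrt K/r$. Finally, apply Lemma \ref{L:hol} at $\theta$ to the whole interval. The Cauchy estimates give $\|D^jU(\theta)\|\le(C\ell\sqrt K/r)^j$ for $j\le3$, as required.
\end{proof}

\section{Proof of Lemmas \ref{L:init} and \ref{L:map}}\label{S:lem}

\begin{proof}[Proof of Lemma \ref{L:init}]
Assertion (i) is Theorem \ref{T:low} for the whole interval. The bound $\kappa\ge16$ holds if the constant in Theorem \ref{T:main} is large.

For (ii), let $\delta=p^{-2}$ and $g=\Re(\phi^*\chi)$, where $\chi=U\psi$. Then $|\partial_kg|\le1$ and $|\partial_k^2g|\le1$. Let $g_\delta=\max(-\delta,\min(g,\delta))$. Gaussian integration by parts gives
\begin{equation}\label{E:ibp}
\E\big(\mathbf 1_{\{|g|<\delta\}}|\nabla g|^2\big)=\E\big(g_\delta\,(\theta^0\cdot\nabla g-\Delta g)\big)\le2p\delta.
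\end{equation}
At a point of the event in (ii), write $\phi=w+\beta\chi$ with $w\perp\chi$ and $|\beta|<\delta$. Then $|g|<\delta$, and (\ref{E:hor}) gives
$$
|\nabla g|\ge\sigma|w|/\sqrt2-\delta\sqrt p\ge1.
$$
So (ii) follows from (\ref{E:ibp}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:map}]
\textbf{Step 1.} We show that for each $\theta$ there are a vector $g$ and a symmetric matrix $Q$ such that
\begin{equation}\label{E:supp}
L(\theta+v)\le L(\theta)+g\cdot v+\tfrac12Qv\cdot v+o(|v|^2),\qquad|Q_{jk}|\le15.
\end{equation}
In the state case, $L$ is smooth and $|\partial_j\partial_kL|\le4$, so this is Taylor's formula. Moreover, (\ref{E:PL}) follows from (\ref{E:var}), because $O$ is a projection.

In the gate case, choose $Y\in\su(d)$ of least norm with $U(\theta)e^Y=W$. Then $L(\theta)=|Y|^2/d$. Every element of $SU(d)$ has a traceless logarithm of operator norm at most $2\pi$: take the arguments of its eigenvalues in $[0,2\pi)$ and subtract $2\pi$ from some of them. Thus $|Y|\le2\pi\sqrt d$ and $L\le4\pi^2<40$.

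By (\ref{E:shift}), for small $v$ we have $U(\theta+v)=U(\theta)e^{Z}$, where
$$
Z=\sum_kv_kX_k+\frac12\sum_{j<k}v_jv_k[X_k,X_j]+O(|v|^3).
$$
The differential of the exponential map at $X\in\su(d)$ is $X'\mapsto\int_0^1e^{xX}X'e^{(1-x)X}\dd x$, so this map does not increase lengths. Hence $L(\theta+v)\le|Y-Z|^2/d$. This is the expansion in (\ref{E:supp}), with
$$
g_k=-\frac2d\lag Y,X_k\rag,\qquad Q_{jk}=\frac2d\lag X_j,X_k\rag-\frac1d\lag Y,[X_k,X_j]\rag,\quad j\le k.
$$
We have $|Q_{jk}|\le2+4\pi<15$. At a point of differentiability, $g=\nabla L$. Then $|\nabla L|^2\ge4\sigma^2|Y|^2/d^2$, which is (\ref{E:PL}).

\vspace{6pt}\textbf{Step 2.} By (\ref{E:supp}),
\begin{equation}\label{E:tr}
\|Q\|\le|Q|\le15p,\qquad\tr Q\le15p.
\end{equation}
The continuous function $L-\frac{15p}2|\theta|^2$ has a non-positive upper symmetric second derivative at every point of every line. So it is concave. Consequently, $L$ is differentiable almost everywhere, and at each point of differentiability
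$$
L(\theta+v)\le L(\theta)+\nabla L(\theta)\cdot v+\tfrac{15p}2|v|^2\quad\text{for all }v.
$$
Since $15ph=1/2$, the choice $v=-h\nabla L$ gives (\ref{E:desc}).

\vspace{6pt}\textbf{Step 3.} By Step 2, the function $\Psi=\frac12|\theta|^2-hL$ is convex, and $\Phi=\nabla\Psi$ where $\Psi$ is differentiable. At the points where it is twice differentiable, (\ref{E:supp}) implies $D^2\Psi\ge I-hQ$. The eigenvalues of $hQ$ lie in $[-\frac12,\frac12]$, where $\log(1-x)\ge-x-x^2$. So (\ref{E:tr}) yields
$$
\det D^2\Psi\ge\det(I-hQ)\ge\exp(-h\tr Q-h^2|Q|^2)\ge e^{-1}.
$$
Let $A$ be a Borel set, and let $A'$ be the set of points of differentiability in $\Phi^{-1}(A)$. Then $\partial\Psi(A')\subset A$, and Theorem \ref{T:McC} gives
$$
\Leb(\Phi^{-1}(A))=\Leb(A')\le e\Leb(A).
$$
This is (ii) for indicator functions. The general case follows by monotone approximation.
\end{proof}

\section{Application}

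We estimate the mixing length for two families of systems.

The first is a nearest-neighbour circuit on $n\ge2$ qubits, so that $d=2^n$. Let $S^x_j$ and $S^z_j$ be the Pauli matrices at site $j$. One period consists of the $m=3n-1$ Hamiltonians
\begin{equation}\label{E:chain}
S^x_1,\dots,S^x_n,\qquad S^z_1,\dots,S^z_n,\qquad S^z_1S^z_2,\dots,S^z_{n-1}S^z_n.
\end{equation}

The second is an alternating sequence of two random Hamiltonians. Let $W_1,W_2$ be independent Haar distributed matrices in $U(d)$. Write $W_j=e^{-iR_j}$, where $R_j$ has spectrum in $(-\pi,\pi]$, and put
\begin{equation}\label{E:pair}
H_j=\frac1{2\pi}\Big(R_j-\frac{\tr R_j}d\,I\Big),\qquad j=1,2.
\end{equation}
These matrices are drawn once and are then kept fixed.

\begin{theorem}\label{T:app}
Let Condition \ref{C:2} hold. There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(i)] For the circuit (\ref{E:chain}), the conclusions of Theorem \ref{T:main}(i), Theorem \ref{T:main}(ii) and Theorem \ref{T:ground} hold when, respectively,
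$$
p\ge Cn^34^n,\qquad p\ge Cn^32^n,\qquad p\ge2^n(n/\e)^C.
$$
\item[(ii)] With probability tending to $1$ as $d\to\infty$, the pair (\ref{E:pair}) is such that the same conclusions hold, for every target, when
$$
p\ge Cd^2\log^2d,\qquad p\ge Cd\log^2d,\qquad p\ge d(\e^{-1}\log d)^C.
$$
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to bound $a$ and $\gamma$ below by absolute constants, since then $M\le Cm\log d$. Choose a unit vector $v$ with $\Pi v=0$ and $|Tv|=1-\gamma$.

\vspace{6pt}\textbf{Step 1.} For (\ref{E:chain}) we have $a=1$. Let $P_j$ be the projection onto $\ker G_j$. The five Hamiltonians supported on sites $l,l+1$ generate $\su(4)$. So the sum of the five corresponding operators $I-P_j$ is at least $c(I-\Pi_l)$, in the notation of Theorem \ref{T:gap}(i). That theorem now gives $\sum_j(I-P_j)\ge c(I-\Pi)$.

Let $P^x$ be the product of the first $n$ projections, and let $P^z$ be the product of the others. Define $T^x$ and $T^z$ in the same way, so that $T=T^zT^x$. The factors within each of these four products commute. Each $P_j$ commutes with all but at most three of the projections. By Theorem \ref{T:gap}(ii), $|P^zP^xv|\le1-c$.

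The spectrum of $G_j$ consists of integers. Hence $T^x$ is the identity on the range of $P^x$ and has norm at most $e^{-1/2}$ on its complement, and similarly for $T^z$. The equality $|T^zT^xv|=1-\gamma$ implies, in turn, that the vectors $v-P^xv$, $v-T^xv$ and $(I-P^z)T^xv$ have norm at most $C\sqrt\gamma$. Thus $|P^zP^xv|\ge1-C\sqrt\gamma$, and $\gamma\ge c$.

\vspace{6pt}\textbf{Step 2.} For (\ref{E:pair}), the eigenvalues of $W_j$ become uniformly distributed on the circle, so $a\to1/12$ in probability. By Theorem \ref{T:gap}(iii), with probability tending to $1$ we have
$$
|\RR(W_1)v-v|^2+|\RR(W_2)v-v|^2\ge1/2.
$$
Now $\RR(W_j)=e^{-2\pi iG_j}$, and $|e^{-2\pi ix}-1|^2\le C(1-e^{-x^2})$ for real $x$. Therefore $|\RR(W_j)v-v|^2\le C(1-|T_jv|^2)$. On the other hand, $|T_1v|\ge1-\gamma$ and $|T_1v-v|^2\le1-|T_1v|^2\le2\gamma$. It follows that $|T_2v|\ge1-\gamma-\sqrt{2\gamma}$. Combining these inequalities, we get $1/2\le C\sqrt\gamma$.
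\end{proof}

\begin{remark}
By the dimension count in the Introduction, the first two bounds in each part of Theorem \ref{T:app} are optimal up to a factor $C\log^3d$ in (i) and $C\log^2d$ in (ii).
\end{remark}

\section{Appendix}

We collect the quoted results in the form in which they are used. The first combines Alexandrov's theorem with \cite[Section 4]{Mc}.

\begin{theorem}\label{T:McC}
A convex function $\Psi:\R^p\to\R$ has a second-order Taylor expansion at almost every point. For any Borel set $A$, its subdifferential satisfies
$$
\Leb(\partial\Psi(A))\ge\int_A\det D^2\Psi\,\dd\theta.
$$
\end{theorem}

The next statement is a weak form of the theorem on perturbed gradient descent in \cite{Jin}.

\begin{theorem}\label{T:Jin}
There is an absolute constant $C$ with the following property. Let $p\ge3$, $\La_1\ge1$, $\eta\in(0,1/2)$, and $b=(\eta^{-1}\La_1\log p)^C$. There are $h',r\in(0,b]$ such that, for any $F:\R^p\to[0,1]$ whose gradient and Hessian are $\La_1$-Lipschitz and for any $y^0$, the sequence
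$$
y^{t+1}=y^t-h'\big(\nabla F(y^t)-rp^{-1/2}\xi^t\big)
$$
visits, with probability at least $1-1/p$ and within $b$ steps, a point where $|\nabla F|\le\eta$ and $D^2F\ge-\sqrt{\La_1\eta}\,I$.
\end{theorem}

The three assertions below are taken from \cite{BHH}, \cite{AAV} and \cite{BC}, respectively.

\begin{theorem}\label{T:gap}
\begin{itemize}
\item[(i)] Let $d=2^n$, and let $\Pi_l$ be the Haar average of $\RR$ over the unitaries acting on qubits $l,l+1$. Then $\sum_{l=1}^{n-1}(I-\Pi_l)\ge c(I-\Pi)$, with an absolute constant $c>0$.
\item[(ii)] Let $P_1,\dots,P_m$ be orthogonal projections, each commuting with all but at most $g$ of the others. Let $P$ be the projection onto the intersection of their ranges. If $\sum_j(I-P_j)\ge\Delta(I-P)$, then $\|P_m\cdots P_1-P\|^2\le(1+\Delta/g^2)^{-1}$.
\item[(iii)] For independent Haar distributed $W_1,W_2\in U(d)$, the norm of the operator $\sum_j(\RR(W_j)+\RR(W_j)^*)$ on $\ker\Pi$ tends to $2\sqrt3$ in probability as $d\to\infty$.
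\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Aa} S. Aaronson, X. Chen, E. Hazan, S. Kale and A. Nayak, Online learning of quantum states, \emph{Adv. Neural Inf. Process. Syst.} 31 (2018).

\bibitem{AKSS} A. Agrachev, S. Kuksin, A. Sarychev and A. Shirikyan, On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 399--415.

\bibitem{Ai} M. Aizenman, A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$, \emph{Duke Math. J.} 45 (1978), 809--813.

\bibitem{An} E. R. Anschuetz, Critical points in quantum generative models, \emph{Int. Conf. on Learning Representations}, 2022.

\bibitem{AAV} A. Anshu, I. Arad and T. Vidick, Simple proof of the detectability lemma and spectral gap amplification, \emph{Phys. Rev. B} 93 (2016), 205142.

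\bibitem{BC} C. Bordenave and B. Collins, Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations, \emph{Invent. Math.} 237 (2024), 221--273.

\bibitem{BHH} F. Brand\~ao, A. Harrow and M. Horodecki, Local random quantum circuits are approximate polynomial-designs, \emph{Comm. Math. Phys.} 346 (2016), 397--434.

\bibitem{COB} L. Chizat, E. Oyallon and F. Bach, On lazy training in differentiable programming, \emph{Adv. Neural Inf. Process. Syst.} 32 (2019).

\bibitem{FS} P. de Fouquieres and S. G. Schirmer, A closer look at quantum control landscapes and their implication for control optimization, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 16 (2013), 1350021.

\bibitem{Jin} C. Jin, P. Netrapalli, R. Ge, S. M. Kakade and M. I. Jordan, On nonconvex optimization for machine learning: gradients, stochasticity, and saddle points, \emph{J. ACM} 68 (2021), no. 2, article 11.

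\bibitem{KLM} B. T. Kiani, S. Lloyd and R. Maity, Learning unitaries by gradient descent, arXiv:2001.11897.

\bibitem{La} M. Larocca, N. Ju, D. Garc\'ia-Mart\'in, P. J. Coles and M. Cerezo, Theory of overparametrization in quantum neural networks, \emph{Nat. Comput. Sci.} 3 (2023), 542--551.

\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{N} V. Nersesyan, Exponential mixing for finite-dimensional approximations of the Schr\"odinger equation with multiplicative noise, arXiv preprint, 2007.

\bibitem{PT} A. N. Pechen and D. J. Tannor, Are there traps in quantum control landscapes?, \emph{Phys. Rev. Lett.} 106 (2011), 120402.

\bibitem{RHR} H. Rabitz, M. Hsieh and C. Rosenthal, Quantum optimally controlled transition landscapes, \emph{Science} 303 (2004), 1998--2001.

\bibitem{RRW} B. Russell, H. Rabitz and R.-B. Wu, Quantum control landscapes are almost always trap free, arXiv:1608.06198.

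\bibitem{SM} M. Simchowitz, H. Mania, S. Tu, M. I. Jordan and B. Recht, Learning without mixing: towards a sharp analysis of linear system identification, \emph{Conf. on Learning Theory}, 2018.

\bibitem{WB} M. Wiedmann, D. Burgarth, G. Dirr, T. Schulte-Herbr\"uggen, E. Malvetti and C. Arenz, On the convergence of the variational quantum eigensolver and quantum optimal control, arXiv preprint, 2025.

\bibitem{Wi} R. Wiersema, C. Zhou, Y. de Sereville, J. F. Carrasquilla, Y. B. Kim and H. Yuen, Exploring entanglement and optimization within the Hamiltonian variational ansatz, \emph{PRX Quantum} 1 (2020), 020319.

\bibitem{YCW} X. You, S. Chakrabarti and X. Wu, A convergence theory for over-parameterized variational quantum eigensolvers, arXiv:2205.12481.

\bibitem{Zh} D. V. Zhdanov, Comment on ``Control landscapes are almost always trap free: a geometric assessment'', arXiv:1811.01416.

\end{thebibliography}

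\end{document}
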